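\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\title[A short proof of the quantitative light-particle limit]{A short proof of the quantitative light-particle limit for the Vlasov--Fokker--Planck--Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\intr}{\int_{\R^2}}
\newcommand{\into}{\int_\Omega}
\newcommand{\intrr}{\iint_{\Omega\times\R^2}}
\newcommand{\sH}{\mathscr H}
\newcommand{\sF}{\mathscr F}
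\newcommand{\sE}{\mathscr E}
\newcommand{\sD}{\mathscr D}
\newcommand{\sR}{\mathscr R}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short proof of the theorem of Choi and Jung on the light-particle limit of the Vlasov--Fokker--Planck--Navier--Stokes system, on the two-dimensional torus and in the plane. For weak entropy solutions with suitably prepared data, the theorem gives first-order convergence in strong norms, and second-order convergence of the density and the fluid velocity in negative Sobolev norms. We deduce both rates from one fixed-time $L^1$ bound on four remainders. Its main ingredient, a weighted Csisz\'ar--Kullback--Pinsker inequality, follows from Plancherel's theorem and Taylor's formula. The proof uses no Trudinger--Moser inequality, no preliminary uniform bounds on moments or entropy, and no heat-kernel estimates.
\end{abstract}

\maketitle

\tableofcontents

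\section{Introduction}

The aim of this paper is to simplify the proof of the convergence rates in the diffusion limit for light particles suspended in a viscous incompressible fluid. Let $\Omega=\T^2$ or $\R^2$. The particles have a phase-space density $f^\e(t,x,\xi)$, where $(x,\xi)\in\Omega\times\R^2$, and they exchange momentum through a linear drag with a fluid of velocity $v^\e(t,x)$. In the light-particle scaling of Goudon, Jabin, and Vasseur \cite{GJV1}, the equations are
\begin{equation}\label{main}
\begin{aligned}
&\pa_t f^\e+\frac1\e\,\xi\cdot\nabla f^\e=\frac1{\e^2}\nabla_\xi\cdot\big(\nabla_\xi f^\e+(\xi-\e v^\e)f^\e\big),\\
&\pa_t v^\e+v^\e\cdot\nabla v^\e+\nabla P^\e-\Delta v^\e=\frac1\e\intr(\xi-\e v^\e)f^\e\,d\xi,\qquad \nabla\cdot v^\e=0.
\end{aligned}
\end{equation}
Differential operators without a subscript act on $x$.

For the existence of global weak solutions we refer to \cite{CKL,GJV1}. The limit $\e\to0$ was identified on the torus in \cite{GJV1} by compactness, while the relative entropy method was applied to the fine-particle scaling in \cite{GJV2,MV}. Rates for weak solutions of \eqref{main} were obtained by Choi and Jung \cite{CJ}, who built on their work \cite{CJu} on Vlasov--Fokker--Planck equations. For solutions of high Sobolev regularity, pointwise rates are due to Fang, Qi, and Wen \cite{FQW} near equilibrium in $\R^3$, and to Li and Wen \cite{LW} near large smooth solutions of the limiting system in $\R^2$. These two works use high-order energy estimates and do not cover weak solutions. To our knowledge, \cite{CJ} contains the only earlier proof of Theorem \ref{thm} below.

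That proof has three stages. First, the Trudinger--Moser inequalities on $\T^2$ and $\R^2$ are used to close coupled bounds, uniform in $\e$, on the spatial moment, the entropy, and the kinetic energy of $f^\e$. Next, the limiting system is rewritten as a relaxation system, and the entropy relative to a shifted Maxwellian is estimated. Finally, the second-order rates are derived from two six-term heat-kernel representations and a singular Gr\"onwall lemma.

The present proof omits the first stage. Its main purpose in \cite{CJ} is to control the velocity error in $L^2$ weighted by the particle density. We need only the $L^1$ norm of the product of the density error and the velocity error, and this is bounded directly by the relative entropy and its dissipation (Lemma \ref{lem:ckp}). The second stage becomes an application of the weak formulation with three test functions. The third becomes one energy estimate for the heat equation, whose sources are the remainders already bounded in the second.

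\subsection{Formal asymptotic limit}\label{sec:formal}
Consider the density, the momentum, the stress defect, and the drag force,
\[
\rho^\e:=\intr f^\e\,d\xi,\quad m^\e:=\intr\xi f^\e\,d\xi,\quad S^\e:=\intr(\xi\otimes\xi-\mathbb I_2)f^\e\,d\xi,\quad J^\e:=\frac{m^\e}\e-\rho^\e v^\e .
\]
The first two moments of the kinetic equation read
\begin{equation}\label{balance}
\pa_t\rho^\e+\nabla\cdot(\rho^\e v^\e+J^\e)=0,\qquad J^\e+\nabla\rho^\e=-\pa_t(\e m^\e)-\nabla\cdot S^\e .
\end{equation}
If $\e m^\e$ and $S^\e$ are neglected, the second equation is Fick's law $J^\e=-\nabla\rho^\e$. The force on the fluid is then a gradient, and we arrive at
\begin{equation}\label{limit}
\pa_t\rho+\nabla\cdot(\rho v)=\Delta\rho,\qquad \pa_tv+v\cdot\nabla v+\nabla P-\Delta v=0,\qquad\nabla\cdot v=0 .
\end{equation}
The error $(\rho^\e-\rho,v^\e-v)$ therefore solves the linearization of \eqref{limit}, up to the four remainders
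\begin{equation}\label{four}
\e m^\e,\qquad S^\e,\qquad (v^\e-v)\otimes(v^\e-v),\qquad(\rho^\e-\rho)(v^\e-v).
\end{equation}
We shall see that all four are quadratically small in $L^1$. This fact closes the entropy estimate and also gives the second-order rates.

\subsection{Main result}
For probability densities $f,g$ on $\Omega$ or on $\Omega\times\R^2$, let $\sH[f|g]:=\int f\log(f/g)$. The local Maxwellians and the free energy are
\[
M_{\rho,u}:=\frac\rho{2\pi}e^{-|\xi-u|^2/2},\qquad \sF[f,v]:=\intrr\Big(\frac{|\xi|^2}2+\log f\Big)f\,dxd\xi+\frac12\|v\|_{L^2}^2 .
\]
We use the solution class of \cite{CJ,GJV1}. As in \cite{CJ}, the total particle mass is normalized to one.

\begin{definition}\label{def}
A weak entropy solution of \eqref{main} on $[0,T]$ with data $(f_0^\e,v_0^\e)$ is a distributional solution $(f^\e,v^\e)$ of the initial value problem with the following properties:
\begin{enumerate}[label=(\roman*)]
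\item $f^\e\ge0$ and $(1+|x|+|\xi|^2+|\log f^\e|)f^\e\in L^\infty(0,T;L^1(\Omega\times\R^2))$;
\item $v^\e\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$;
\item for almost every $t\in(0,T)$,
\begin{equation}\label{energy}
\sF[f^\e,v^\e](t)+\int_0^t\bigg(\intrr\frac{|\nabla_\xi f^\e+(\xi-\e v^\e)f^\e|^2}{\e^2f^\e}\,dxd\xi+\|\nabla v^\e\|_{L^2}^2\bigg)d\tau\le\sF[f^\e_0,v^\e_0].
\end{equation}
\end{enumerate}
\end{definition}

The following is \cite[Theorem 1.1]{CJ}.

\begin{theorem}[Choi--Jung]\label{thm}
Let $T>0$. Let $(\rho,v)$ be a classical finite-energy solution of \eqref{limit} with data $(\rho_0,v_0)$, such that each $\rho(t)$ is a positive probability density and
\[
\rho\in L^\infty((0,T)\times\Omega),\qquad v,\ \nabla\log\rho\in L^\infty(0,T;W^{1,\infty}(\Omega))\cap W^{1,\infty}(0,T;L^\infty(\Omega)).
\]
Let $(f^\e,v^\e)$, $\e>0$, be weak entropy solutions of \eqref{main} on $[0,T]$ with
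\begin{equation}\label{data}
\sup_{\e>0}\Big(\big\|(1+|x|+|\xi|^2+|\log f_0^\e|)f_0^\e\big\|_{L^1}+\|v_0^\e\|_{L^2}\Big)<\infty,
\end{equation}
and set
\[
\delta_\e:=\sH[f_0^\e|M_{\rho_0,0}]+\|v_0^\e-v_0\|_{L^2}^2+\e^2 .
\]
Then
\begin{equation}\label{strong}
\begin{aligned}
&\|f^\e-M_{\rho,0}\|_{L^\infty(0,T;L^1)}^2+\|\rho^\e-\rho\|_{L^\infty(0,T;L^1)}^2+\|v^\e-v\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^1)}^2\\
&\qquad+\Big\|\frac{m^\e}\e-\rho(v-\nabla\log\rho)\Big\|_{L^1((0,T)\times\Omega)}^2\le C\delta_\e .
\end{aligned}
\end{equation}
In particular, the four differences tend to zero in these norms if the data are well prepared, that is, if $\delta_\e\to0$ as $\e\to0$.

Suppose in addition that $v\in L^\infty(0,T;H^{s+1}(\Omega))$ and $\rho\in L^\infty(0,T;H^s(\Omega))$ for some $s>1$. Then
\begin{align}
\|v^\e-v\|_{L^2(0,T;H^{-s})}&\le C\big(\|v_0^\e-v_0\|_{H^{-s}}+\delta_\e\big),\label{weakv}\\
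\|\rho^\e-\rho\|_{L^2(0,T;H^{-s-1})}&\le C\big(\|\rho_0^\e-\rho_0\|_{H^{-s-1}}+\|v_0^\e-v_0\|_{H^{-s}}+\delta_\e\big).\label{weakrho}
\end{align}
The constants depend only on $T$, $s$, the solution $(\rho,v)$, and the supremum in \eqref{data}.
\end{theorem}

\begin{remark}
Finite energy means $v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. This is automatic on $\T^2$. On $\R^2$ it is implicit in \cite{CJ}, and the conclusion \eqref{strong} forces it. For $\e\le1$, our proof uses the uniformity in \eqref{data} only for the last term of \eqref{strong}. In that range, all the other bounds hold with constants independent of $(f_0^\e,v_0^\e)$.
\end{remark}

\begin{remark}
Several ideas below come from earlier work. From \cite{CJ} we keep the relative dissipation, the stress identity \eqref{stress}, and the error equations \eqref{eqw}--\eqref{eqq}. The boundary term in Proposition \ref{prop} plays the role of their shifted Maxwellian. Combining an energy inequality with test functions built from the regular solution is the classical weak--strong argument; see \cite{Daf}.

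Lemma \ref{lem:ckp} is a relative form of the embedding of $L\log L$ in $H^{-1}$, familiar from two-dimensional vortex dynamics \cite{LNT}. It could also be deduced from Trudinger's inequality and the weighted inequality of Bolley and Villani \cite{BV}. Our direct proof matches a height cutoff to a frequency cutoff, as in the proof of Sobolev embeddings by Chemin and Xu \cite{CX}.

Finally, the unknown $\rho^\e-\e\nabla\cdot m^\e$ of Section \ref{sec:neg} is a first-order version of the density of $x+\e\xi$, which is used for overdamped limits in \cite{Bla,CT}; see also \cite{HR}.
\end{remark}

\subsection{Organization of the paper}
In Section \ref{sec:pre} we prove the weighted Csisz\'ar--Kullback--Pinsker inequality, justify \eqref{balance}, and estimate the remainders \eqref{four}. In Section \ref{sec:rel} we derive the relative entropy inequality from Definition \ref{def}. Section \ref{sec:proof} contains the proof of Theorem \ref{thm}.

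\section{Preliminaries}\label{sec:pre}

We use the unitary Fourier transform and the norms $\|g\|_{H^\sigma}^2=\int\langle k\rangle^{2\sigma}|\hat g|^2\,dk$, where $\langle k\rangle^2=1+|k|^2$. On the torus, $dk$ is counting measure on the dual lattice. The Leray projection $\PP$ is a contraction on every $H^\sigma$. Besides Gr\"onwall's lemma, we quote three textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Probability densities satisfy $\|f-g\|_{L^1}^2\le2\sH[f|g]$ (Csisz\'ar--Kullback--Pinsker). In particular, $\sH[f|g]\ge0$.
\item\label{F2} For $s>1$, the space $H^s(\Omega)$ is an algebra embedded in $L^\infty(\Omega)$. By duality,
\[
\|h\|_{H^{-s}}\le C\|h\|_{L^1},\qquad \|gh\|_{H^{-s}}\le C\|g\|_{H^s}\|h\|_{H^{-s}}.
\]
\item\label{F3} If $y\in L^2(0,T;H^\sigma)$ and $\pa_ty\in L^2(0,T;H^{\sigma-2})$, then $y\in C([0,T];H^{\sigma-1})$ and
$\frac12\frac d{dt}\|y\|_{H^{\sigma-1}}^2=((1-\Delta)^{-1}\pa_ty,y)_{H^\sigma}$; see \cite[Chapter III, Lemma 1.2]{Tem}.
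\end{enumerate}

\subsection{Weighted Csisz\'ar--Kullback--Pinsker inequality}
By \ref{F1}, the relative entropy controls a difference of densities against any bounded weight. In two dimensions it also does so against any weight in $H^1$, provided that the reference density is bounded.

\begin{lemma}\label{lem:ckp}
Let $p$ and $\rho>0$ be probability densities on $\Omega$, with $\rho$ bounded. For every scalar or vector-valued $\phi\in H^1(\Omega)$,
\[
\into|p-\rho||\phi|\,dx\le C(1+\|\rho\|_{L^\infty})^{1/2}\,\sH[p|\rho]^{1/2}\,\|\phi\|_{H^1},
\]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Put $g=|p-\rho|$, so that $\|g\|_{L^1}\le2$. For $0<\theta\le1$, the set $B_\theta=\{k:\theta\langle k\rangle^2\le1\}$ has measure at most $C/\theta$. Split $g$ at height $1/\theta$. We apply Plancherel's theorem to the lower part, and bound the Fourier transform of the upper part by its $L^1$ norm:
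\[
\int_{B_\theta}|\hat g|^2\,dk\le2\int_{\{\theta g\le1\}}g^2\,dx+\frac C\theta\,\|g\|_{L^1}\int_{\{\theta g>1\}}g\,dx\le C\into\frac{g^2}{1+\theta g}\,dx .
\]
Since $a\le2\int_0^a(1-\theta)\,d\theta$ for $a=\langle k\rangle^{-2}\le1$, it follows that
\[
\|g\|_{H^{-1}}^2\le2\int_0^1(1-\theta)\int_{B_\theta}|\hat g|^2\,dk\,d\theta\le C\into\int_0^1\frac{(1-\theta)g^2}{1+\theta g}\,d\theta\,dx .
\]
On the other hand, Taylor's formula gives
\[
p\log\frac p\rho-p+\rho=\int_0^1\frac{(1-\theta)g^2}{\rho+\theta(p-\rho)}\,d\theta\ge\frac1{1+\|\rho\|_{L^\infty}}\int_0^1\frac{(1-\theta)g^2}{1+\theta g}\,d\theta .
\]
Hence $\|g\|_{H^{-1}}^2\le C(1+\|\rho\|_{L^\infty})\sH[p|\rho]$. For $\phi\in C_c^\infty(\Omega)$ we conclude by pairing $g$ with $|\phi|$, whose $H^1$ norm is at most that of $\phi$. Density and Fatou's lemma give the general case.
\end{proof}

\subsection{Local balance laws}\label{sec:bal}
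From here on we work under the hypotheses of Theorem \ref{thm}. We assume $\e\le1$ until the last paragraph of Section \ref{sec:proof}. We drop the superscript from $f^\e,m^\e,S^\e,J^\e$, and write
\[
q:=\rho^\e-\rho,\quad w:=v^\e-v,\quad\psi:=\log\rho,\quad b:=v-\nabla\psi,\quad G:=\frac1\e\big(\nabla_\xi f+(\xi-\e v^\e)f\big).
\]
The fields $v$, $\nabla\psi$, and $b$ are bounded and Lipschitz in $(t,x)$. By \eqref{limit},
\begin{equation}\label{psi}
\pa_t\psi+v\cdot\nabla\psi=\Delta\psi+|\nabla\psi|^2 .
\end{equation}
Thus $\psi$ is also Lipschitz in $(t,x)$, and $|\psi|\le C(1+|x|)$.

By \eqref{energy}, $|G|^2/f$ is integrable in $(t,x,\xi)$. The Cauchy--Schwarz inequality then gives $(1+|\xi|)G\in L^2(0,T;L^1)$. For almost every $(t,x)$, the function $(1+|\xi|)\nabla_\xi f$ is therefore integrable in $\xi$, and
\begin{equation}\label{ibp}
\intr\nabla_\xi f\,d\xi=0,\qquad\intr\xi\otimes\nabla_\xi f\,d\xi=-\rho^\e\mathbb I_2,\qquad\intr G\,d\xi=J .
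\end{equation}

The kinetic equation is $\e\pa_tf+\xi\cdot\nabla f=\nabla_\xi\cdot G$. Let $\chi$ be a smooth cutoff equal to $1$ near the origin. Integrating against $\chi(\xi/N)$ and $\xi\chi(\xi/N)$ and letting $N\to\infty$ proves \eqref{balance}, with initial values $\rho_0^\e$ and $m_0^\e$. The functions $\rho^\e$, $m$, $S$, $J$, and $\rho^\e v^\e=m/\e-J$ are integrable on $(0,T)\times\Omega$. By cutoff, mollification, and dominated convergence, we may thus test \eqref{balance} with any bounded Lipschitz function of $(t,x)$, between time $0$ and almost every time $t$.

\subsection{Remainder estimate}
Define the modulated energy, its dissipation, and the size of the remainders \eqref{four} by
\begin{align*}
\sE&:=\sH[f|M_{\rho,0}]+\frac12\|w\|_{L^2}^2+\e^2,\\
\sD&:=\intrr\frac{|G+f\nabla\psi|^2}f\,dxd\xi+\|\nabla w\|_{L^2}^2,\\
\sR&:=\|\e m\|_{L^1}+\|S\|_{L^1}+\|w\otimes w\|_{L^1}+\|qw\|_{L^1}.
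\end{align*}
For each fixed $\e$, Definition \ref{def} and the bounds on $\psi$ show that $\sE\in L^\infty(0,T)$ and $\sD\in L^1(0,T)$. We write $\sE(0)$ for the value of $\sE$ on the initial data, so that $\e^2\le\sE(0)\le\delta_\e$.

\begin{lemma}\label{lem:rem}
We have $\|m\|_{L^1}^2\le2\sE$ at $t=0$ and for almost every $t$. Moreover, for almost every $t$,
\[
\sR\le C\big(\sE+\sqrt{\sE\sD}\big),
\]
where $C$ depends only on $\Omega$ and $\|\rho\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Write $\sH=\sH[f|M_{\rho,0}]$, and let $u=m/\rho^\e$, with $u=0$ where $\rho^\e=0$. Apply $\sH[f|g]\ge0$ to the two probability densities $g=M_{\rho^\e,u}$ and $g=\frac12e^{|\xi|^2/4}M_{\rho,0}$. This gives
\begin{equation}\label{gibbs}
\sH[\rho^\e|\rho]+\frac12\into\rho^\e|u|^2\,dx\le\sH,\qquad\frac14\intrr|\xi|^2f\,dxd\xi\le\sH+\log2 .
\end{equation}
The first inequality implies $\|m\|_{L^1}^2\le\into\rho^\e|u|^2\,dx\le2\sE$, and hence $\|\e m\|_{L^1}\le\sqrt2\,\sE$. Together with Lemma \ref{lem:ckp}, it also implies
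\begin{equation}\label{products}
\|w\otimes w\|_{L^1}+\|qw\|_{L^1}\le2\sE+C\sqrt{\sE}\,\|w\|_{H^1}\le C\big(\sE+\sqrt{\sE\sD}\big).
\end{equation}
It remains to bound $S$. From $\intr(\xi-u)f\,d\xi=0$ and \eqref{ibp}, we obtain
\begin{equation}\label{stress}
\e\intr(\xi-u)\otimes(G+f\nabla\psi)\,d\xi=\intr(\xi-u)\otimes(\nabla_\xi f+\xi f)\,d\xi=S-\rho^\e u\otimes u .
\end{equation}
Since $\intr|\xi-u|^2f\,d\xi\le\intr|\xi|^2f\,d\xi$, the Cauchy--Schwarz inequality and \eqref{gibbs} yield
\[
\|S\|_{L^1}\le2\sH+2\e(\sH+\log2)^{1/2}\sqrt{\sD}\le2\sE+2\sqrt{\sE\sD}.
\]
The last step uses $\e^2(\sH+\log 2)\le\sH+\e^2\le\sE$.
\end{proof}

\section{Relative entropy inequality for weak solutions}\label{sec:rel}

The modulated energy differs from the free energy by terms that are affine in $(f,v^\e)$:
\begin{equation}\label{affine}
\sE=\sF[f,v^\e]-\into\rho^\e\psi\,dx-\into v^\e\cdot v\,dx+\frac12\|v\|_{L^2}^2+\log(2\pi)+\e^2 .
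\end{equation}
We can therefore follow it in time using only \eqref{energy} and the weak formulation.

\begin{proposition}\label{prop}
For almost every $t\in(0,T)$,
\begin{equation}\label{rel}
\begin{aligned}
\sE(t)+\int_0^t\sD\,d\tau&\le\sE(0)+\Big[\into\e m\cdot b\,dx\Big]_0^t\\
&\quad-\int_0^t\!\into\big(\e m\cdot\pa_tb+S:\nabla b+w\otimes w:\nabla v+qw\cdot\nabla\psi\big)\,dxd\tau .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The differential identities below are meant in integrated form, between $0$ and almost every $t$.

\medskip
\noindent\textbf{Step 1 (Mass balance tested with $\psi$).}
We test with the bounded Lipschitz function $\max\{\psi,-N\}$ and let $N\to\infty$, which is allowed because $(1+|x|)\rho^\e$ is integrable. By \eqref{psi},
\begin{equation}\label{test1}
\frac d{dt}\into\rho^\e\psi\,dx=\into\big(\rho^\e\Delta\psi+\rho^\e|\nabla\psi|^2+J\cdot\nabla\psi+qw\cdot\nabla\psi\big)\,dx .
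\end{equation}
In the last term we replaced $\rho^\e$ by $q$. Indeed, $\rho\in H^1$ and $\nabla\cdot w=0$, so $\into\rho w\cdot\nabla\psi\,dx=\into w\cdot\nabla\rho\,dx=0$.

\medskip
\noindent\textbf{Step 2 (Fluid equation tested with $v$).}
The two Navier--Stokes equations give
\begin{equation}\label{test2}
\frac d{dt}\into v^\e\cdot v\,dx=\into\big(J\cdot v+w\otimes w:\nabla v-2\nabla v^\e:\nabla v\big)\,dx,\qquad\frac12\frac d{dt}\|v\|_{L^2}^2=-\|\nabla v\|_{L^2}^2 .
\end{equation}
To see this, mollify both equations in $x$ and apply the product rule in $L^2$. Each term passes to the limit, since $J$ is integrable, $v$ is bounded and Lipschitz, and $v,v^\e\in L^2(0,T;H^1)$. The convection terms add up to
\[
\into(v^\e\cdot\nabla v-v\cdot\nabla v)\cdot v^\e\,dx=\into w\otimes w:\nabla v\,dx+\frac12\into w\cdot\nabla|v|^2\,dx,
\]
and the last integral vanishes.

Now insert \eqref{energy}, \eqref{test1}, and \eqref{test2} into \eqref{affine}. Since $\Delta\psi=-\nabla\cdot b$ and
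\[
\intr\frac{|G+f\nabla\psi|^2}f\,d\xi=\intr\frac{|G|^2}f\,d\xi+2J\cdot\nabla\psi+\rho^\e|\nabla\psi|^2,
\]
the result is
\begin{equation}\label{prerel}
\sE(t)+\int_0^t\sD\,d\tau\le\sE(0)-\int_0^t\!\into\big(J\cdot b-\rho^\e\nabla\cdot b+w\otimes w:\nabla v+qw\cdot\nabla\psi\big)\,dxd\tau .
\end{equation}

\medskip
\noindent\textbf{Step 3 (Momentum balance tested with $b$).}
The second equation in \eqref{balance} gives
\[
\into(J\cdot b-\rho^\e\nabla\cdot b)\,dx=-\frac d{dt}\into\e m\cdot b\,dx+\into(\e m\cdot\pa_tb+S:\nabla b)\,dx .
\]
Substituting this into \eqref{prerel} proves \eqref{rel}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Closing the entropy estimate}
By Lemma \ref{lem:rem}, the last spatial integral in \eqref{rel} is bounded in absolute value by $C\sR\le\frac12\sD+C\sE$. The same lemma gives, at both endpoints,
\[
\Big|\into\e m\cdot b\,dx\Big|\le\e\|b\|_{L^\infty}\sqrt{2\sE}\le\frac12\sE+\|b\|_{L^\infty}^2\e^2 .
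\]
Since $\e^2\le\sE(0)$, we obtain
\[
\sE(t)+\int_0^t\sD\,d\tau\le C\sE(0)+C\int_0^t\sE\,d\tau .
\]
Gr\"onwall's lemma yields
\begin{equation}\label{closed}
\|\sE\|_{L^\infty(0,T)}+\|\sD\|_{L^1(0,T)}\le C\sE(0).
\end{equation}
Inserting this back into Lemma \ref{lem:rem}, we find
\begin{equation}\label{Rsmall}
\|\sR\|_{L^2(0,T)}\le C\sE(0)\le C\delta_\e .
\end{equation}

\subsection{Stability in strong norms}\label{sec:strong}
By \ref{F1}, $\|q\|_{L^1}^2\le\|f-M_{\rho,0}\|_{L^1}^2\le2\sE$. Hence \eqref{closed} bounds the first three terms of \eqref{strong}. For the fourth, write
\[
\frac m\e-\rho b=\intr(G+f\nabla\psi)\,d\xi+qb+\rho w+qw .
\]
The first term on the right has $L^1$ norm at most $\sqrt{\sD}$. The next two have $L^1$ norm at most $C\sqrt{\sE}$, because $\|\rho\|_{L^2}^2\le\|\rho\|_{L^\infty}$. The last is bounded in \eqref{products}. Therefore
\[
\Big\|\frac m\e-\rho b\Big\|_{L^2(0,T;L^1)}\le C\big(\sqrt{\sE(0)}+\sE(0)\big)\le C\sqrt{\sE(0)} .
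\]
Here we used that $\sE(0)$ is bounded uniformly in $\e$, by \eqref{data}, \eqref{affine}, and $|\psi|\le C(1+|x|)$. This proves \eqref{strong}.

\subsection{Stability in negative Sobolev norms}\label{sec:neg}
Eliminate $J$ from the fluid equation and from the mass balance by means of the second equation in \eqref{balance}. Subtracting \eqref{limit} gives
\begin{align}
\pa_t(w+\e\PP m)-\Delta w&=-\PP\nabla\cdot(v\otimes w+w\otimes v+w\otimes w+S),\label{eqw}\\
\pa_t(q-\e\nabla\cdot m)-\Delta q&=-\nabla\cdot(qv+\rho w+qw-\nabla\cdot S).\label{eqq}
\end{align}
We treat both equations by an energy estimate for the quantity under the time derivative. The estimate is made one derivative below the norm we want, so that this norm appears as the dissipation.

\begin{lemma}\label{lem:heat}
Let $\sigma\in\R$, $L\ge0$, and $r\in L^2(0,T)$. Suppose that $z,a\in L^2(0,T;H^\sigma)$ and that $y=z+a$ solves $\pa_ty-\Delta z=F$, where
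\[
\|a\|_{H^\sigma}\le r,\qquad\|F\|_{H^{\sigma-1}}\le L\|z\|_{H^\sigma}+r\qquad\text{for almost every }t .
\]
Then
\[
\|z\|_{L^2(0,T;H^\sigma)}\le C_{L,T}\big(\|y(0)\|_{H^{\sigma-1}}+\|r\|_{L^2(0,T)}\big).
\]
\end{lemma}

\begin{proof}
Write the equation as $\pa_ty+(1-\Delta)z=z+F$. By \ref{F3} and Young's inequality,
\[
\frac12\frac d{dt}\|y\|_{H^{\sigma-1}}^2+\|z\|_{H^\sigma}^2=-(z,a)_{H^\sigma}+(z+F,y)_{H^{\sigma-1}}\le\frac12\|z\|_{H^\sigma}^2+C_L\big(\|y\|_{H^{\sigma-1}}^2+r^2\big).
\]
The claim follows from Gr\"onwall's lemma.
\end{proof}

For \eqref{eqw}, take $z=w$, $a=\e\PP m$, and $\sigma=-s$. By \ref{F2},
\[
\|a\|_{H^{-s}}\le C\sR,\qquad\|F\|_{H^{-s-1}}\le C\|v\|_{H^s}\|w\|_{H^{-s}}+C\sR .
\]
The initial value of $a$ has norm at most $C\e\|m_0^\e\|_{L^1}\le C\delta_\e$, by Lemma \ref{lem:rem}. Lemma \ref{lem:heat} with $r=C\sR$, together with \eqref{Rsmall}, gives \eqref{weakv}.

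For \eqref{eqq}, take $z=q$, $a=-\e\nabla\cdot m$, and $\sigma=-s-1$. Again by \ref{F2},
\[
\|a\|_{H^{-s-1}}\le C\sR,\qquad\|F\|_{H^{-s-2}}\le C\|v\|_{H^{s+1}}\|q\|_{H^{-s-1}}+C\|\rho\|_{H^s}\|w\|_{H^{-s}}+C\sR ,
\]
and the initial value of $a$ has norm at most $C\delta_\e$. Lemma \ref{lem:heat} with $r=C(\sR+\|w\|_{H^{-s}})$, together with \eqref{Rsmall} and \eqref{weakv}, gives \eqref{weakrho}. This proves the theorem for $\e\le1$.

If $\e>1$, then $\delta_\e>1$, and it suffices to bound the left-hand sides in the theorem by a constant. Replace the term $\e^2$ in the definition of $\sE$ by $1$. Then $\sE(0)\le C$, and \eqref{products} and \eqref{prerel} remain valid. Since $\|J\|_{L^1}\le\sqrt{\sD}+\|\nabla\psi\|_{L^\infty}$ and $\sE\ge1$, the spatial integral in \eqref{prerel} is bounded in absolute value by $\frac12\sD+C\sE$. Gr\"onwall's lemma again gives \eqref{closed}. By Section \ref{sec:strong}, the left-hand side of \eqref{strong} is bounded, and hence so are those of \eqref{weakv} and \eqref{weakrho}. \qed

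\end{document}
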